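\documentclass[preprint,aps,prd,amssymb,nofootinbib]{revtex4}
\usepackage{amsmath}

\newcommand{\Res}{\operatorname{Res}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}

\begin{document}

\title{Effective Actions from Loop Quantum Cosmology: A Necessary and
Sufficient Condition for Covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An effective action is defined only up to local redefinitions of its fields.
A symmetry reduced quantum model should therefore be compared with higher
curvature gravity modulo such redefinitions. We carry out this comparison, to
all orders in the derivative expansion, for Bianchi I models with a massless
scalar and a cosmological constant $\Lambda$. At each order the only
obstruction to covariance is a residue at a Killing horizon. When these
residues vanish, the model is equivalent to the reduction of a unique action
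built from the Ricci scalar and the cubic Weyl invariant $W^3$. For
$\Lambda=0$, loop quantum cosmology in the $\bar\mu$-scheme passes the test,
and the coefficient of $W^3$ is $\gamma^4\Delta^2/640$. For $\Lambda\neq0$,
and in the vacuum Kantowski--Sachs sector, it fails for every non-trivial
polymerization function.
\end{abstract}

\maketitle

\section{Introduction}

Quantum corrections to a homogeneous model can be obtained in two ways. One
may restrict a covariant effective action to homogeneous metrics, or one may
quantize the classically reduced theory. To compare the results, one has to
decide which variable of the second theory is the metric of the first. This
identification is fixed only in the classical limit. Beyond that limit, the
two sets of variables may differ by terms containing derivatives.

Date and Sengupta \cite{DS} made such a comparison for isotropic loop quantum
cosmology (LQC). They found that Lovelock actions cannot reproduce its
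Lagrangian. After dropping derivatives of the Hubble rate from a general
higher curvature action, they found that the $\bar\mu$-scheme \cite{APS} is
preferred. They also proposed using the existence of one action for several
sectors as a test of the quantization.

The isotropic problem has since been treated by order reduction
\cite{Sotiriou} and with curvature polynomials that have second order
Friedmann equations \cite{Helling,MM}. Other constructions use an independent
connection or an extra scalar \cite{OS,LLNW,AG}. Beyond isotropy several
obstacles are known. The flat Kasner metric does not solve the LQC equations
\cite{Singh}. The anisotropic dynamics of limiting curvature mimetic gravity
differs from that of LQC \cite{BMM}. Holonomy modified black hole interiors do
not match covariant dilaton models \cite{Bojowald}. Polynomials in the Riemann
tensor with second order Bianchi I equations reduce there to the Lovelock ones
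\cite{PM}. To our knowledge, no earlier result decides the question for a
general higher derivative action when a change of variables is allowed.

We decide it here, for formal power series in the discreteness scale
$\lambda$. No term is dropped, and covariant derivatives of the curvature are
allowed. For Bianchi I with a massless scalar we obtain a necessary and
sufficient condition for covariance and a unique normal form for the covariant
action. For LQC with $\Lambda=0$ the condition holds, and the Lagrangian is
\begin{equation}\label{FLQC}
F=R+\frac{\lambda^2}{6}R^2+\lambda^4\Big(\frac{W^3}{640}+c_{030}R^3\Big)
+O(\lambda^6).
\end{equation}
For $\Lambda\ne0$ it fails already at order $\lambda^2$. We also solve the
vacuum Kantowski--Sachs problem, which settles the test proposed in \cite{DS}
for this pair of sectors.

Section II defines the reduced actions. Section III classifies them modulo
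redefinitions, and section IV determines which classes are covariant. Section
V applies the result to LQC, and section VI treats potentials and spatial
curvature. We end with a summary and a list of limitations.

\section{Reduced Actions from LQC}

Our signature is $(-+++)$, with $R>0$ on de Sitter space. We omit an overall
factor $1/8\pi G$ and write the classical action as
$\frac12\int\sqrt{|g|}\,[R-2\Lambda-(\nabla\phi)^2]$. For the metric
$ds^2=-N^2dt^2+\sum_i a_i^2dx_i^2$ on a unit cell, put
\[
V=a_1a_2a_3,\quad D=\frac1N\frac{d}{dt},\quad H_i=D\ln a_i,\quad
\theta=\sum_iH_i,\quad \psi=D\phi,
\]
and $e_2(H)=\sum_{i<j}H_iH_j$.

Let $c_i$ be the connection variables, $\gamma$ the Barbero--Immirzi parameter
and $\Delta$ the area gap. With $b_i=c_i/(\gamma a_i)$ and
$\lambda=\gamma\sqrt\Delta$, the gravitational Hamiltonian of effective
Bianchi I LQC \cite{AWE} is $-Vh(b)$, where
\begin{equation}\label{poly}
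h(b)=\sum_{i<j}f(b_i)f(b_j),\qquad f(b)=\frac{\sin\lambda b}{\lambda}.
\end{equation}
We also allow any {\em polymerization function}
$f=b+\sum_{n\ge2}f_n\lambda^{2n-2}b^{2n-1}$. The phase space action is
\begin{equation}\label{Sh}
S_h=\int dt\,NV\Big[h(b)-\sum_ib_i(\theta-H_i)+\tfrac12\psi^2-\Lambda\Big].
\end{equation}

Throughout, $\Lambda$ is either zero or a free parameter. Give $\Lambda$
weight 2, $b_i$ weight 1, and $D^pH_i$ and $D^p\psi$ weight $p+1$. Let $\cP$
be the algebra of polynomials in $\Lambda$, $D^pH_i$ and $D^p\psi$. An
expression is {\em symmetric} if it is invariant under permutations of the
axes and under $\phi\to-\phi$. A {\em reduced action} is a formal series
\begin{equation}\label{S}
S=\int dt\,NV\sum_{n\geq1}\lambda^{2n-2}L_n,\qquad
L_1=-e_2(H)+\tfrac12\psi^2-\Lambda,
\end{equation}
where $L_n\in\cP$ is symmetric of weight $2n$. We call $L_n$ the term of order
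$n$. We ignore total derivatives $d(VQ)/dt=NV(D+\theta)Q$ with $Q\in\cP$.

A {\em Hamiltonian model} is an action (\ref{Sh}) with
$h=e_2(b)+\sum_{n\ge2}\lambda^{2n-2}h_n(b,\Lambda)$, where $h_n$ is a
symmetric polynomial of weight $2n$. The equations for the $b_i$ give
$b_i=H_i+O(\lambda^2)$. Eliminating them yields a reduced action with
\begin{equation}\label{Leg}
L_2=h_2,\qquad L_3=h_3-\tfrac12\nabla h_2\cdot A^{-1}\nabla h_2 ,
\end{equation}
evaluated at $b=H$, where $A$ is the Hessian of $e_2$. In general $L_n-h_n$ is
determined by $h_2,\dots,h_{n-1}$. For the sine and equal scale factors, this
is the $\bar\mu$ Lagrangian of \cite{DS}.

A {\em covariant action} is the classical action plus a series
$\sum_{n\ge2}\lambda^{2n-2}\int\sqrt{|g|}\,\mathcal O_n$. Here $\mathcal O_n$
is any scalar of weight $2n$, even in $\phi$, that is polynomial in $\Lambda$,
the Riemann tensor, $\nabla\phi$ and their covariant derivatives. Its
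restriction to Bianchi I has the form (\ref{S}).

\section{Field Redefinitions}

A {\em redefinition} adds to each of $\ln N$, $\ln a_i$ and $\phi$ a series
$\sum_{m\ge1}\lambda^{2m}Y_m$, with $Y_m\in\cP$ of weight $2m$. It must commute
with permutations of the axes and with $\phi\to-\phi$, but it need not be
covariant. Redefinitions form a group. Each can be written as $e^X$, where the
infinitesimal variation $X$, its formal logarithm, has components of the same
form. Two reduced actions related by a redefinition are {\em
equivalent}.\footnote{Removing terms by the equations of motion is standard;
see \cite{BBH} for the general theory. Hohm and Zwiebach \cite{HZ}, and Codina,
Hohm and Zwiebach \cite{CHZ}, used it to classify the one dimensional actions
of string cosmology. The count below adapts their method. Our new step is to
determine which classes come from a covariant action.}

The classical equations are equivalent to
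\begin{equation}\label{eom}
e_2(H)-\tfrac12\psi^2=\Lambda,\qquad DH_i=\Lambda-\theta H_i,\qquad
D\psi=-\theta\psi .
\end{equation}
Let $\cI\subset\cP$ be the ideal generated by these equations and their
derivatives. The last two preserve the first, so $\cP/\cI$ consists of the
polynomials in $H_i,\psi,\Lambda$ modulo the constraint. A polynomial that
vanishes on all real classical solutions lies in $\cI$. This is immediate for
free $\Lambda$. For $\Lambda=0$ it holds because the constraint is an
irreducible, indefinite quadric.

Call a symmetric $P$ of weight $2n\geq4$ {\em trivial} if
$P-(D+\theta)Q\in\cI$ for some $Q$. Integration by parts then brings $P$ to the
form $\sum_AX^AE_A$, where the $E_A$ are the classical Euler--Lagrange
expressions. Averaging over the discrete symmetries makes $X$ commute with
them. Applying $\exp(-\lambda^{2n-2}X)$ gives:

\smallskip\noindent
{\bf (A)} {\em A trivial term of order $n$ can be removed without changing the
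lower orders.}
\smallskip

Modulo $\cI$, every symmetric term is a polynomial in $H_i$ and $\Lambda$
alone. Hence (A), applied order by order, shows that {\em every reduced action
is equivalent to a Hamiltonian model}.

We next find the non-trivial terms. Write $H_i=s+\sigma_i$ with
$\sum_i\sigma_i=0$, and put
\[
q=\sum_i\sigma_i^2,\qquad w=\sigma_1\sigma_2\sigma_3,\qquad \rho=q+\psi^2 .
\]
The equations (\ref{eom}) become
\[
3s^2=\Lambda+\rho/2,\qquad Ds=-\rho/2,\qquad D\sigma_i=-3s\sigma_i,\qquad
D\psi=-3s\psi .
\]
The symmetric part of $\cP/\cI$ is therefore
$\cA=\cB[\Lambda]\oplus s\,\cB[\Lambda]$, with $\cB=\mathbb R[\rho,w,\psi^2]$.
For a monomial $Z\in\cB$ of weight $m$,
\begin{equation}\label{key}
(D+\theta)Z=3(1-m)sZ,\qquad
(D+\theta)(sZ)=\Big[(1-m)\Lambda-\frac m2\rho\Big]Z .
\end{equation}
The value $m=1$ does not occur. It follows that $D+\theta$ is injective on the
elements of $\cA$ of weight at least 3. On the second summand, with $\Lambda$
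free, this is seen from the highest power of $\Lambda$.

By the first relation in (\ref{key}), all of $s\,\cB[\Lambda]$ is trivial. For
$\Lambda=0$, the second relation removes exactly the multiples of $\rho$. The
classes of weight $2n$ then have the basis $\psi^{2k}w^{2l}$ with $k+3l=n$.

For free $\Lambda$, the second relation eliminates each monomial containing
$\Lambda$ exactly once. This leaves the basis $\rho^j\psi^{2k}w^{2l}$ with
$j+k+3l=n$. If $Z\neq1$, the class of $\Lambda^jZ$ is a non-zero multiple of
that of $\rho^jZ$. Another basis thus consists of $\rho^n$ and the
$\Lambda^j\psi^{2k}w^{2l}$ with $(k,l)\ne(0,0)$.

Almost all of these classes have covariant representatives. Modulo $\cI$ we
have $R-4\Lambda=-\psi^2$. The Weyl tensor is diagonal on bivectors, and each
of its eigenvalues
\begin{equation}\label{weyl}
\omega_i=\sigma_i^2-s\sigma_i-q/3
\end{equation}
occurs twice. Therefore
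\[
W^3:=W_{ab}{}^{cd}W_{cd}{}^{ef}W_{ef}{}^{ab}=48\,\omega_1\omega_2\omega_3
=48w^2+(\text{lower powers of }w).
\]
Define
\begin{equation}\label{O}
O_{jkl}=\Lambda^j(R-4\Lambda)^k(W^3)^l,\qquad (k,l)\neq(0,0).
\end{equation}
The relations (\ref{key}) preserve the degree in $w$, so passing to these
terms is a triangular change of basis. We obtain:

\smallskip\noindent
{\bf (B)} {\em For free $\Lambda$, the $O_{jkl}$ with $j+k+3l=n$, together
with $\rho^n$, form a basis of the terms of order $n$ modulo trivial terms.
For $\Lambda=0$, the $O_{0kl}$ alone form a basis.}
\smallskip

For uniqueness we need a converse of (A), since redefinitions of lower order
might conceivably combine to remove a non-trivial term. First note that every
classical solution with $(H_i,\psi)\neq0$ extends to a power series solution
of $S$. Indeed, for $N=1$ the equations for $a_i$ and $\phi$ are linear
inhomogeneous differential equations at each order. Reparametrization
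invariance makes $V$ times the constraint constant. That constant is set to
zero by adjusting the initial velocities at each order.

Suppose that $(e^X-1)S$ begins with $\lambda^{2n-2}P$. Applying the series
$X/(e^X-1)=1+O(\lambda^2)$ shows that $XS$ begins with the same term. Now $XS$
is a total derivative on solutions of $S$. On these solutions we thus have
\[
\lambda^{2n-2}P+O(\lambda^{2n})=(D+\theta)\sum_{m\ge2}\lambda^{2m-2}Q_m ,
\]
with $Q_m$ symmetric of weight $2m-1$.

If the first term on the right has $m<n$, then $(D+\theta)Q_m\in\cI$.
Injectivity gives $Q_m\in\cI$. Express $Q_m$ through the classical equations,
and replace these by the equations of $S$. The resulting series begins with
$Q_m$ and vanishes on solutions of $S$, so it can be subtracted. After finitely
many steps the sum starts at $m=n$, and $P-(D+\theta)Q_n\in\cI$. This proves:

\smallskip\noindent
{\bf (C)} {\em If two equivalent actions agree below order $n$, their
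difference at order $n$ is trivial.}

\section{Covariant Effective Actions}

The remaining class $\rho^n$ is detected by a Killing horizon. For $\phi=0$,
$N=1$ and $a_2=a_3=r$, the classical equations have the {\em horizon solution}
\begin{equation}\label{hor}
a_1=t+O(t^3),\qquad r=1+\tfrac14\Lambda t^2+O(t^4).
\end{equation}
This is the planar Schwarzschild--(anti) de Sitter metric near its horizon. For
$\Lambda=0$ it is flat.

Call a reduced action {\em log-free} if it has a formal solution with $\phi=0$
and $a_2=a_3=r$ of the following kind. The functions $\ln N$, $\ln(a_1/t)$ and
$\ln r$ are power series in $\lambda^2$ whose coefficients are Laurent series
in $t$, each with a pole of finite order at most. Their $\lambda^0$ terms are
Taylor series that describe (\ref{hor}), up to constant rescalings and a
regular change of time coordinate. A redefinition maps solutions to solutions
and adds only Laurent series to these functions. The property therefore depends
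only on the equivalence class.

Consider first a covariant action. Take $N=1$, and let $a_1/t$ and $r$ be even
Taylor series with $a_1/t\to1$. Then $a_1^2-t^2=t^4G(t^2)$ for some series
$G$. In the coordinates $T=t\cosh x_1$ and $U=t\sinh x_1$,
\[
-dt^2+a_1^2dx_1^2=-dT^2+dU^2+G(T^2-U^2)\,(T\,dU-U\,dT)^2 .
\]
The metric is thus regular at $t=0$. Evaluating on the line $U=0$ shows that
covariant scalars, and the diagonal mixed components of covariant tensors, are
even Taylor series in $t$.

The spatial trace-reversed field equations read
\begin{equation}\label{ricci}
\dot H_1+\theta H_1=\Lambda+\lambda^2J_1,\qquad
\dot H_2+\theta H_2=\Lambda+\lambda^2J_2 ,
\end{equation}
where $J_1$ and $J_2$ are such components. Put $H_1=1/t+\eta$, with $\eta$ and
$H_2$ odd Taylor series. The second equation determines the coefficient of
$t^p$ in $H_2$, which appears multiplied by $p+1$. The first then determines
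the coefficient of $t^p$ in $\eta$, which appears multiplied by $p+2$. The
equations can therefore be solved recursively in $\lambda^2$ and, at each
order, in $t$.

By the Bianchi identity, the remaining $tt$ component $\mathcal C$ of the field
equations satisfies $d(V^2\mathcal C)/dt=0$. Since $\mathcal C$ is regular and
$V(0)=0$, it vanishes. Hence:

\smallskip\noindent
{\bf (D)} {\em The reduction of every covariant action is log-free.}
\smallskip

For a Hamiltonian model this property can be tested algebraically. Put
$b_2=b_3=B$ and $b_1=B+y$. The kinetic term in (\ref{Sh}) becomes
$-2yH_2-2B\theta$. Varying $N$, $y$, $B$ and $r$, at fixed $V$, gives
\begin{equation}\label{LRS}
h=\Lambda,\qquad 2H_2=\partial_yh,\qquad 2\theta=\partial_Bh,\qquad
Vy=\text{const}.
\end{equation}
The equation for $V$ follows from these by reparametrization invariance.

Classically the constraint is $3B^2+2yB=\Lambda$, and the horizon lies on the
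branch $B=\Lambda/(2y)+O(y^{-3})$ at large $y$. There
$\partial_Bh=2y+6B$ is an invertible Laurent series in $1/y$. So the equation
\begin{equation}\label{beta0}
h(B+y,B,B)=\Lambda
\end{equation}
has a unique solution $B(y)$ that continues this branch as a power series in
$\lambda^2$, with Laurent series in $1/y$ as coefficients. Define
\begin{equation}\label{beta}
\beta(h)=\text{coefficient of }y^1\text{ in }B(y).
\end{equation}
By counting weights, $\beta$ is a power series in $\lambda^2\Lambda$ without
constant term.

The equations (\ref{LRS}) give $H_2/\theta=-B'(y)$ and $d\ln V=-dy/y$, so
\begin{equation}\label{dlnr}
d\ln r=B'(y)\,\frac{dy}{y}.
\end{equation}
On a log-free solution, $y$ is $1/t$ times the exponential of a series of the
allowed kind. The right hand side of (\ref{dlnr}) then has residue $-\beta$ at
$t=0$, because its other terms are differentials of powers of $y$. The left
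hand side has no residue, so $\beta=0$.

Conversely, suppose that $\beta=0$. Set $V=t$, $y=1/t$ and
$N=2/(t\,\partial_Bh)$, and integrate (\ref{dlnr}). No logarithm appears, and
the result is a log-free solution. Thus:

\smallskip\noindent
{\bf (E)} {\em A Hamiltonian model is log-free if and only if $\beta(h)=0$.}
\smallskip

Now change $h$ by $\lambda^{2n-2}P+O(\lambda^{2n})$. To leading order $B$
changes by $-\lambda^{2n-2}P/(2\theta)$, evaluated on the classical branch. On
the solution (\ref{hor}) we have $Vy=1$ and $NV\,dt=-dy/(y^2\theta)$.
Consequently
\begin{equation}\label{dbeta}
\delta\beta=-\tfrac12\lambda^{2n-2}\,\mathcal R(P)+O(\lambda^{2n}),\qquad
\mathcal R(P):=\Res_{t=0}NVP\,dt ,
\end{equation}
where the residue is taken on (\ref{hor}).

The functional $\mathcal R$ vanishes on trivial terms, since a derivative has
no residue. It vanishes on the $O_{jkl}$, since they are regular at the
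horizon. On the other hand, (\ref{hor}) gives
\begin{equation}\label{nonzero}
\mathcal R\Big(\Lambda^{n-2}\sum_{i\ne j}H_i^3H_j\Big)=\Lambda^{n-1}.
\end{equation}
For free $\Lambda$, (B) now implies $\mathcal R(\rho^n)\neq0$. The kernel of
$\mathcal R$ is therefore spanned by the $O_{jkl}$ and the trivial terms.

We can now construct the covariant action. Let $S_F$ denote the reduction of
$\frac12\int\sqrt{|g|}\,[F-(\nabla\phi)^2]$, with
\begin{equation}\label{F}
F=R-2\Lambda+\sum_{n\ge2}\lambda^{2n-2}\sum_{j+k+3l=n}c_{jkl}\,O_{jkl}.
\end{equation}
Let $S$ be log-free. Suppose that redefinitions have made it agree with some
$S_F$ below order $n$, and let $P$ be the difference at order $n$. This is true
initially for $n=2$.

Bring both actions to Hamiltonian form, using the same redefinitions below
order $n$. The two Hamiltonians agree below order $n$, and at order $n$ they
differ by $P$ modulo $\cI$. Both have $\beta=0$, by (D) and (E). Equation
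(\ref{dbeta}) gives $\mathcal R(P)=0$.

Hence $P$ is a combination of the $O_{jkl}$ plus a trivial term. For
$\Lambda=0$ the same conclusion follows directly from (B). We add the
combination to $F$ and remove the trivial term by (A). The actions now agree
through order $n$. Each order is altered in only finitely many steps, so the
induction defines a formal series $F$ and a redefinition.

If two series $F$ gave equivalent actions, their first difference would be
trivial by (C), contrary to (B). Together with (D) and (E), this proves our
main result.

\medskip\noindent
{\bf Result 1.} {\em For a reduced Bianchi I action $S$ the following are
equivalent:
\begin{enumerate}
\item[(i)] $S$ is equivalent to the reduction of a covariant action;
\item[(ii)] $S$ is log-free;
\item[(iii)] $S$ is equivalent to $S_F$ for some $F$ of the form (\ref{F}).
\end{enumerate}
The series $F$ is unique. For a Hamiltonian model these conditions hold if and
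only if $\beta(h)=0$. For $\Lambda=0$ they always hold.}
\medskip

The implication from (i) to $\beta=0$ did not use the polynomial dependence on
$\Lambda$. It therefore also applies at any fixed value of $\Lambda$.

\section{Comparison with LQC}

Take first $\Lambda=0$. By Result 1, the LQC action determines a unique $F$.
Its leading coefficients can be read off from {\em stationary} configurations,
which have constant complex $H_i$ and $\psi$, and $\theta=0$. Total derivatives
vanish on them, and they solve (\ref{eom}) when $\rho=0$. All our identities
are polynomial, so complex values are allowed.

For the sine in (\ref{poly}), evaluated at $b=H$,
\begin{align}
h_2&=-\frac16\sum_{i\ne j}H_i^3H_j
=-s^4-\frac{s^2q}{2}+\frac{sw}{2}+\frac{q^2}{12},\label{h2}\\
h_3&=\frac1{120}\sum_{i\neq j}H_i^5H_j+\frac1{36}\sum_{i<j}H_i^3H_j^3 .
\nonumber
\end{align}
On stationary solutions $L_2=q^2/12$ and $R=q$. Equating $L_2$ with
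$\frac12c_{020}R^2$ gives $c_{020}=1/6$.\footnote{Isotropic order reduction
gives $\lambda^2R^2/54$ instead \cite{Sotiriou}. By (\ref{weyl}),
$W_{abcd}W^{abcd}=4q^2/3$ on stationary solutions. Thus
$\lambda^2(R^2/54+W_{abcd}W^{abcd}/9)$ keeps that isotropic dynamics and also
has the correct Bianchi I class.}

To obtain $c_{001}$, take $\psi=0$ and $H_p=z\,e^{2\pi ip/3}$ for $p=1,2,3$.
Then $s=q=0$ and $w=z^3$. A redefinition maps this family to itself, because
its components are constant there. It only rescales $z$, $N$ and the $a_i$ by
factors $1+O(\lambda^2)$. Every $L_1$ and $L_2$ vanishes on the family, so the
coefficient of $z^6$ in $L_3$ is an invariant.

On this family $h_3=(-\frac1{40}+\frac1{12})w^2=\frac7{120}w^2$. The only
non-zero derivative of $h_2$ is $\partial_sh_2=w/2$, and $e_2=3s^2-q/2$.
Equation (\ref{Leg}) gives
\[
L_3=\Big(\frac7{120}-\frac1{48}\Big)w^2=\frac3{80}w^2 .
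\]
For $S_F$ we have $R=0$ and $L_3=24\,c_{001}w^2$. Hence $c_{001}=1/640$, which
establishes (\ref{FLQC}). The coefficient $c_{030}$ is fixed by the same
recursion, but we have not evaluated it.

The invariant just computed is the coefficient of the Goroff--Sagnotti operator
\cite{GS}. It cannot be seen in the isotropic sector. In fact, for $\Lambda=0$
that sector has no invariants at all, since there
$(D+\theta)s^{2n-1}=6(1-n)s^{2n}$ on shell. The analogous fact in string theory
was noted in \cite{CHZ}.

The selection of the $\bar\mu$-scheme also becomes exact. The lattice
refinement schemes of \cite{DS}, labelled by $\alpha$, amount to the
replacement $\lambda\to\lambda V^{(2\alpha+1)/3}$. With this replacement in
(\ref{poly}), the value of $L_2$ on stationary solutions is
$V^{2(2\alpha+1)/3}q^2/12$. This value is unchanged even by redefinitions and
total derivatives that depend on $V$. For a covariant action it is independent
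of $V$. Thus {\em a covariant action exists precisely for $\alpha=-1/2$, the
$\bar\mu$-scheme}.

Now let $\Lambda\ne0$. Equations (\ref{dbeta}), (\ref{nonzero}) and (\ref{h2})
give
\begin{equation}\label{betaLQC}
\beta=\frac{\lambda^2\Lambda}{12}+O(\lambda^4\Lambda^2).
\end{equation}
So standard LQC has no covariant action. By (\ref{dlnr}), the transverse scale
factor acquires the factor $V^{-\beta}$, which no local redefinition removes.

Changing the polymerization function does not help. Let $f_n$ be its first
non-zero coefficient. For $H_2=H_3$ the leading correction is
\begin{equation}\label{Pf}
P=2f_n\big(H_1^{2n-1}H_2+H_1H_2^{2n-1}+H_2^{2n}\big).
\end{equation}
On the horizon solution put $H_2=2vH_1$. The constraint becomes
$\Lambda=4v(1+v)H_1^2$, and $y=(1-2v)H_1$. It follows that
$NV\,dt=2\,dv/[\Lambda(1-2v)^2]$.

Only the first term of (\ref{Pf}) has a pole. Since $v\propto t^2$ near the
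horizon, the residue in $t$ is twice the residue in $v$. We find
\begin{equation}\label{Cn}
\beta=-2^{3-2n}f_nC_n(\lambda^2\Lambda)^{n-1}+\cdots,\qquad
C_n=\Res_{v=0}\frac{dv}{v^{n-1}(1+v)^n(1-2v)^2}.
\end{equation}
Direct expansion gives $C_2=C_3=1$ and $C_5=-3$.

To see that $C_n$ never vanishes, move the contour to the line
$v=-\frac12+i\tau$, picking up the pole at $v=\frac12$. This gives
$C_n=p_n+(-1)^nI_n$, where
\[
p_n=\frac{4n-3}{12}\Big(\frac43\Big)^n,\qquad
I_n=\frac1{16\pi}\int_{-\infty}^{\infty}
\frac{(1+3\tau^2)\,d\tau}{(1+\tau^2)^2\,(\frac14+\tau^2)^n}.
\]
Thus $C_n>0$ for even $n$. The values of $C_2$ and $C_3$ give $I_2=7/27$ and
$I_3=7/9$. By the Cauchy--Schwarz inequality, $I_{n+1}/I_n\geq3$ for all
$n\ge2$, whereas $p_{n+1}/p_n\le12/5$. So $I_n/p_n$ increases. It exceeds 1 at
$n=5$, and therefore $C_n<0$ for every odd $n\geq5$. We conclude that {\em for
$\Lambda\neq0$ the model (\ref{poly}) is equivalent to a covariant one only if
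$f(b)=b$}.

The obstruction lies in the way the isotropic model is extended. For example,
\[
h=\frac{3}{\lambda^2}\sin^2\!\Big(\lambda\sqrt{e_2(b)/3}\Big)
\]
has the same isotropic limit as LQC. Its constraint fixes $e_2$ to a constant,
so $B(y)$ is the classical function with a shifted $\Lambda$. Hence $\beta=0$,
and this model has a covariant action to all orders.

\section{Other Sectors}

Consider the vacuum Kantowski--Sachs sector with $\Lambda=0$,
\[
ds^2=-N^2dt^2+a_1^2dx_1^2+r^2d\Omega^2,\qquad H_2=D\ln r .
\]
We adjoin $u=r^{-2}$, of weight 2, to $\cP$ and take
$L_1=-2H_1H_2-H_2^2+u$. No permutation symmetry is imposed. The horizon
solution is now the Schwarzschild interior. Statement (A) is unchanged. So is
the proof of (D), with the regular term $u$ added to the left hand side of the
second equation in (\ref{ricci}).

The constraint eliminates $u$, so $\cP/\cI=\mathbb R[H_1,H_2]$. With
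$x=r_0/r$, the solution is
\[
a_1=-Dr=\sqrt{x-1},\qquad \frac{H_1}{H_2}=-\frac{x}{2(x-1)},\qquad
NV\,dt=r_0^3x^{-4}dx .
\]
Up to non-zero constants,
\begin{align}
NVH_1^jH_2^{2n-j}\,dt&\propto x^{2n-4+j}(x-1)^{n-j}dx,&&0\le j\le2n,
\label{KSP}\\
VH_1^jH_2^{2n-1-j}&\propto x^{2n-3+j}(x-1)^{n-j},&&0\le j\le2n-1 .
\label{KSQ}
\end{align}
Each of these two families is linearly independent. For $n\geq2$ the functions
(\ref{KSQ}) vanish at $x=0$, so their differentials are independent as well.
The trivial terms thus have codimension one among the terms of order $n$.

The residue at $x=1$ vanishes on trivial terms. For $j=2n-1$ the form
(\ref{KSP}) has residue $\binom{4n-5}{n-2}\neq0$. Hence a term is trivial
exactly when its residue vanishes.

Let $S_1$ be the classical action and $M=r[(Dr)^2+1]$. Direct variation gives
\[
\frac{dM}{dt}=\frac{Dr}{a_1}\;a_1\frac{\delta S_1}{\delta a_1}.
\]
Suppose that $S$ is log-free and that its first correction is
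$\lambda^{2n-2}P$. Since $P$ depends on $a_1$ only through $H_1$, the
variation of $\int NVP\,dt$ with respect to $\ln a_1$ is $NVP$ plus a total
derivative. On the log-free solution, therefore,
\[
\frac{dM}{dt}=-\lambda^{2n-2}\frac{Dr}{a_1}
\big(NVP+\text{total derivative}\big)+O(\lambda^{2n}).
\]
Classically $Dr/a_1$ is a non-zero constant. Taking residues shows that $P$ has
no residue and is thus trivial. We remove it by (A) and repeat. With (D), this
gives the first statement below.

\medskip\noindent
{\bf Result 2.} {\em For a vacuum Kantowski--Sachs action with $\Lambda=0$, the
following are equivalent: it is equivalent to the reduction of a covariant
action; it is log-free; it is equivalent to the classical action. A Bianchi I
action and a vacuum Kantowski--Sachs action, both with $\Lambda=0$, come from a
common covariant action, up to redefinitions in each sector, if and only if the
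second is log-free.}
\medskip

For the last statement, take $F$ from Result 1. Its Kantowski--Sachs reduction
is equivalent to the classical action, and hence to every log-free action.

The counterpart of the $\bar\mu$-scheme in this sector \cite{BV,Chiou} has the
Hamiltonian $-V[h(b_1,b_2,b_2)+u]$, with $h$ as in (\ref{poly}). Its first
correction is (\ref{Pf}), whose residue is a non-zero multiple of
$f_n\binom{4n-5}{n-2}$. So {\em no covariant action exists for any
$f(b)\neq b$}.

At order $\lambda^2$ the obstruction extends to further models. Suppose that a
Hamiltonian consists of (\ref{poly}) with the sine, together with the classical
curvature and potential terms. Then $L_2=h_2$. On an axisymmetric classical
solution that is regular at a non-degenerate Killing horizon, with proper time
$t$,
\begin{equation}\label{general}
\Res_{t=0}Vh_2\,dt=-\tfrac13\,\dot a_1\,r\,\ddot r\,\big|_{t=0}.
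\end{equation}
A covariant scalar has no such residue. Nor can one be produced by any
redefinition or total derivative that has a Laurent expansion on the solution.

For Bianchi I with a scalar potential $\mathcal V(\phi)$, the recursion used
for (\ref{ricci}) gives such a solution for every horizon value $\phi_0$. The
coefficient of $t^p$ in the even series $\phi$ is determined with the factor
$p^2$, and $\ddot r/r=\mathcal V(\phi_0)/2$ at the horizon. Every potential
that is not identically zero is therefore obstructed.

For Bianchi IX, the extrinsic curvature quantization \cite{SWE} has the assumed
form when inverse volume terms are omitted. The Taub solution has
$r^2=\tau^2+\ell^2$, with horizons at $\tau_\pm\neq0$ and
$\tau-\tau_\pm\propto t^2$. Thus $\ddot r\ne0$, and this model is obstructed as
well.

\section{Summary and Conclusions}

We have determined which Bianchi I actions with a massless scalar, and which
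vacuum Kantowski--Sachs actions, are reductions of covariant effective actions
up to local redefinitions. In both sectors the complete criterion is the
absence of logarithms at a Killing horizon. For Bianchi I Hamiltonians it is
the single condition $\beta(h)=0$.

For LQC with $\Lambda=0$, the approximate isotropic correspondence of \cite{DS}
becomes an anisotropic equivalence to all orders. It selects the
$\bar\mu$-scheme and fixes the coefficient of $W^3$. A non-trivial redefinition
is needed here, because flat space solves every covariant theory with
$\Lambda=0$ but the flat Kasner metric does not solve LQC \cite{Singh}. The
equivalence does not survive a cosmological constant or a scalar potential, and
it does not extend to the $\bar\mu$ black hole interior.

These statements concern formal series. We do not claim convergence, and the
series (\ref{F}) is not asserted to describe the bounce. The horizon lies
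outside the regime $\lambda|H_i|\ll1$, but this does not weaken the
obstruction. An equivalence is a polynomial identity at each order, and it can
be tested on any classical solution. Our covariant actions exclude non-local
terms, non-polynomial curvature invariants and additional fields, so the
constructions of \cite{OS,LLNW,AG} are not contradicted.

Finally, the Hamiltonian (\ref{poly}) is itself only the leading semiclassical
approximation to LQC. Result 1 applies equally to reduced actions with higher
time derivatives. If further local corrections are to restore covariance, they
must cancel (\ref{betaLQC}) and one further number at each higher order. In the
Bianchi I sector with a massless scalar, that cancellation is also sufficient.

\end{document}
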